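\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notn}[thm]{Definitions and Notation}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\thethm.\arabic{enumi})}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sB}{\mathscr B}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
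\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\frm}{\mathfrak m}
\newcommand{\sHom}{\mathscr H\!om}
\newcommand{\sEnd}{\mathscr E\!nd}
\newcommand{\sExt}{\mathscr E\!xt}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cohen-Macaulay modules at irrational centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochster's small Cohen-Macaulay conjecture is now known to fail for normal threefold singularities over $\bC$. It is proved here that it holds for all three-dimensional log canonical and semi-log canonical singularities over $\bC$. The only points that need attention are irrational centers. At the most complicated of these the module is obtained by lifting a summand of a Frobenius push-forward to characteristic zero, on a root stack of the boundary of a dlt model.
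\end{abstract}

\maketitle

\section{Introduction}

Log terminal singularities are Cohen-Macaulay. Log canonical singularities need not be, and much of the work on their depth is a search for other sheaves that can take over the role of the structure sheaf. Kov\'acs \cite{Kov11} organized this search around the notion of an irrational center. The outcome, see also \cite{Ale08,AH12,Fuj09,Kol11a}, is that for an lc pair $(X,\Delta)$ the sheaf $\sO_X(-\rdown\Delta)$ has depth at least $3$ at every point of codimension at least $3$ that is not the general point of a non-klt center. On a threefold this produces a Cohen-Macaulay sheaf of full support away from finitely many points.

The purpose of this article is to deal with the remaining points. The question there is a case of Hochster's \emph{small Cohen-Macaulay conjecture} \cite{Hoc73}, which predicted that every complete local domain has a nonzero finitely generated module whose depth is the dimension of the ring. The conjecture is false. Three-dimensional normal counterexamples over $\bC$ were found in 2026; see \cite{OAI26,Che26} and the survey \cite{Ang26}. We show that it is nevertheless true for the threefold singularities of the minimal model program and of moduli theory.

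\begin{thm}[= Theorem~\ref{thm:main}]
Let $(X,\Delta)$ be a three-dimensional lc pair over $\bC$ with standard coefficients, for instance with $\Delta=0$, and let $x\in X$ be a closed point. Then $\widehat\sO_{X,x}$ has a small Cohen-Macaulay module.
\end{thm}

\begin{thm}[= Corollary~\ref{cor:slc}]
The completed local rings of a semi-log canonical threefold over $\bC$ at its closed points have small Cohen-Macaulay modules of full support.
\end{thm}

The closest earlier results are in positive characteristic. Hartshorne and Peskine--Szpiro treated three-dimensional graded domains (see \cite{Hoc73}), and Schoutens \cite{Sch17} treated three-dimensional $F$-split rings. In both cases the module is a summand of a Frobenius push-forward. Our theorem is the characteristic zero counterpart of Schoutens's. It does not follow from his by reduction modulo $p$, because the ranks of his modules depend on $p$. In arbitrary characteristic a small Cohen-Macaulay module is known to exist if the dual of $H^2_x(\sO_X)$ is cyclic \cite{ST23,Xie26}. For lc threefolds there is no bound on its number of generators: Koll\'ar \cite{Kol11b} constructed isolated examples whose dual complex $\Sigma$ is a closed surface of any genus $g$, and for these $H^2_x(\sO_X)\simeq H^1(\Sigma,\bC)$.

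These examples also show where the difficulty lies. If $g=1$, then twisting by a character of $\pi_1(\Sigma)$ removes the unwanted cohomology. If $g\geq2$, then every nonzero local system on $\Sigma$ has $H^1\neq0$, so no twist of this kind can succeed.

We use the Frobenius morphism instead, but only on the boundary $E$ of a dlt model, which is a reducible surface with trivial dualizing sheaf. After adjoining $p$-th roots of the components of $E$, the Frobenius push-forward becomes a vector bundle, and the complement of its trivial summand has the right cohomology. The main point is that this bundle has so few endomorphisms that it lifts to characteristic zero. Once that is known, the lifting follows the argument of Mukai and Artamkin for simple sheaves on K3 surfaces \cite{Muk84,Art89}. We then extend the bundle from $E$ to the threefold, crossing the singular points of the dlt model by means of a matrix factorization of the type used by Kn\"orrer \cite{Kno87}.

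Nothing is claimed here in dimension four or more, nor for boundaries with arbitrary coefficients when $K_X$ is not $\bQ$-Cartier.

\begin{notn}
Varieties are defined over $\bC$, except in \S\ref{sec:frob}. For the singularities of pairs we follow \cite{KM98,Kol13}. The \emph{standard coefficients} are $1$ and the numbers $1-1/m$ with $m$ a positive integer. We write CM for Cohen-Macaulay. A \emph{small CM module} over a local ring $R$ is a nonzero finitely generated module of depth $\dim R$. The \emph{strata} of a reduced divisor are the irreducible components of the intersections of its components. On a threefold the strata of dimension one and zero are called \emph{double curves} and \emph{triple points}.

All our stacks are tame, so push-forward to the coarse space is exact. We use Grothendieck's existence theorem for proper algebraic stacks \cite{Ols05}.
\end{notn}

\section{Dlt models}

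\subsection{Choice of the model}

The main theorem will be reduced to the following situation, which is fixed until \S\ref{sec:appl}.

\begin{setup}\label{setup}
Let $X$ be a normal affine threefold and $D$ a reduced divisor, possibly zero, such that $(X,D)$ is lc and $K_X+D\sim0$. Let $x\in X$ be a closed point which is a non-klt center. Put $(R,\frm)=\widehat\sO_{X,x}$. We shrink $X$ around $x$ when convenient.
\end{setup}

\begin{prop}\label{prop:model}
There are a projective birational morphism $f\colon Y\to X$ and a reduced divisor $E=\sum_{i\in I}E_i$ on $Y$ with the following properties.
\begin{enumerate}
\item $(Y,E)$ is dlt, $K_Y+E\sim0$, and every $E_i$ is $\bQ$-Cartier.
\item There is a divisor $A=\sum a_iE_i$, whose coefficients are positive real numbers linearly independent over $\bQ$, such that $-A$ is $f$-ample.
\item $Z=f^{-1}(x)_{\rm red}$ is a union of components of $E$.
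\item There is a finite set $P\subset Z$ such that $(Y,E)$ is snc along $E\setminus P$. Each point of $P$ lies on only one component of $E$ and is a Du Val singularity of that component.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_0\to X$ be a log resolution of $(X,D)$ and of the ideal $\frm_x$ that carries an effective exceptional anti-ample divisor. Let $E^0$ be the sum of the strict transform of $D$ and all exceptional divisors. Then $K_{Y_0}+E^0\sim F$, where $F$ is integral, effective and exceptional, and the components of $E^0$ outside $F$ are non-klt places. Write $\frm_x\sO_{Y_0}=\sO_{Y_0}(-M)$.

Let $\mathfrak A$ be the set of anti-ample $\bR$-divisors supported on $E^0$ with all coefficients in $(0,1)$. It is open, and its closure contains $\delta M$ for a small $\delta>0$. By the threefold minimal model program and Shokurov's geography theorem \cite[\S6]{Sho96}, the pairs $(Y_0,\Theta)$ with $0\leq\Theta\leq E^0$ have log canonical models over $X$, and this cube of boundaries is a finite union of relatively open polytopes on each of which the model is constant. Hence there is an open set $\mathfrak A'\subseteq\mathfrak A$, with $\delta M$ in its closure, such that all $(Y_0,E^0-A)$ with $A\in\mathfrak A'$ have the same model $Y$. Let $E$ be the image of $E^0$. We also write $A$ and $M$ for the images of these divisors on $Y$.

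We have $K_{Y_0}+E^0-A\sim_\bR F-A$. By the negativity lemma every effective divisor in this class is at least $F-A$, so the components of $F$ are contracted. As $-A$ is ample, $Y_0\setminus\supp F\to Y$ is an open immersion. Therefore $K_Y+E=f^*(K_X+D)$, and the general points of all non-klt centers of $(Y,E)$ lie in the image of this immersion. So $(Y,E)$ is dlt. On $Y$ the divisor $-A\sim_\bR K_Y+E-A$ is $\bR$-Cartier and ample for an open set of coefficients. This proves the first two statements.

In the limit $-M$ is nef on $Y$. It is not zero. Indeed, some stratum of the non-klt places on $Y_0$ lies in $\supp M$, and since $E^0$ is snc, one of the divisors defining this stratum is a component of $M$. Now $f^{-1}(x)=\supp M$ by \cite[3.39]{KM98}.

A plt surface pair with nonzero reduced boundary is a cyclic quotient along the boundary, and the order of the group is the Cartier index of the log canonical divisor. As $K_Y+E$ is Cartier, it follows that $(Y,E)$ is snc along $E$ outside a finite set $P$, which we may assume lies in $Z$. By adjunction $(E_i,(E-E_i)|_{E_i})$ is dlt with trivial log canonical divisor. So $E_i$ is smooth along the double curves and Du Val elsewhere. Let $y\in E_i$ and let $Y'\to Y$ be the local abelian cover, \'etale over the smooth locus, that makes the components of $E$ through $y$ Cartier. The preimage of $E$ is again a dlt boundary, so the preimage of $E_i$ is normal. If $E_i$ is smooth at $y$, then the cover is trivial by purity. In that case $Y$ is smooth and $E$ is snc at $y$. This proves the last statement.
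\end{proof}

Put
$$N=E-Z,\qquad \partial=Z\cap N,\qquad D_i=(E-E_i)|_{E_i}\sim-K_{E_i}.$$
A stratum of codimension $c$ lies on exactly $c$ components of $E$. Hence \emph{no stratum of $N$ is contained in $Z$}.

From now on $Y$, $E$, $E_i$ and $N$ denote the base changes of these schemes to $\Spec R$, so their cohomology groups are finite $R$-modules. The $E_i\subseteq N$ may become disconnected, which does no harm.

\subsection{Depth and duality}

The following lemma is a form of the duality argument in \cite[\S5]{Kov11}.

\begin{lem}\label{lem:duality}
Let $\sG$ be a CM sheaf of full support on $Y$ such that $H^j(Y,\sHom(\sG,\omega_Y))=0$ for $j>0$. If $\frm$ is not an associated prime of $H^1(Y,\sG)$, then $H^0(Y,\sG)$ is a small CM module over $R$.
\end{lem}

\begin{proof}
By Grothendieck duality the dual of $R\Gamma(Y,\sG)$ is $R\Gamma(Y,\sHom(\sG,\omega_Y))[3]$. Local duality gives $H^j_\frm(R\Gamma(Y,\sG))=0$ for $j<3$. The spectral sequence with terms $H^a_\frm(H^b(Y,\sG))$ then shows that $H^0(Y,\sG)$ has depth at least $2$ and that
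$$H^2_\frm(H^0(Y,\sG))\simeq H^0_\frm(H^1(Y,\sG))=0.\qedhere$$
\end{proof}

\begin{prop}\label{prop:rankone}
If $Z$ carries a torsion line bundle $L$ with $H^1(Z,L)=0$, then $R$ has a small CM module of rank one.
\end{prop}

\begin{proof}
Finite \'etale covers of $Z$ extend to $Y$, already over an \'etale neighbourhood of $x$. So $L$ extends to a torsion line bundle on $Y$. Kawamata-Viehweg vanishing gives $H^j(Y,\omega_Y\otimes L^{\pm1})=0$ for $j>0$. As $\omega_Y\simeq\sO_Y(-E)$, we obtain $H^1(Y,L)=H^1(E,L)$. The exact sequence
$$0\to\omega_N\otimes L\to L|_E\to L|_Z\to0$$
shows that this is a quotient of $H^1(N,\omega_N\otimes L)$ by a submodule of finite length.

By the torsion-freeness theorem of Ambro and Fujino \cite[2.39]{Fuj09}, every associated prime of $H^1(N,\omega_N\otimes L)$ is the general point of the image of a stratum of the snc variety $N$. None of these is $\frm$. So the submodule is zero and \eqref{lem:duality} applies.
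\end{proof}

\subsection{The closed fiber}

\begin{prop}\label{prop:fiber}
Assume that $H^1(Z,L)\neq0$ for every torsion line bundle $L$ on $Z$. Then every $E_i\subseteq Z$ is a rational surface and $D_i$ is a cycle of smooth rational curves.
\end{prop}

\begin{proof}
If $D_i=0$ for some $E_i\subseteq Z$, then $Z=E_i$. Either $H^1(Z,\sO_Z)=0$ or $Z$ is an abelian surface, and both contradict the assumption.

So the minimal resolution of each $E_i\subseteq Z$ is ruled over a curve, say of genus $q$. Each connected component of $D_i$ has trivial dualizing sheaf, so it is an elliptic curve or a cycle of rational curves. If $q=0$, then $H^1(\sO_{E_i}(-D_i))=0$ and $D_i$ is connected. If $q>0$, then cycles cannot occur and the elliptic curves dominate the base, so $q=1$. In this case the exact sequence
$$0\to H^1(\sO_{E_i})\to H^1(\sO_{D_i})\to H^2(\omega_{E_i})\to0$$
shows that $D_i$ has two components, which must be sections of the ruling.

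Since $Z$ is connected, if one $D_i$ is a cycle, then all of them are. Suppose that none is. Then the dual graph of $Z$ is a chain or a circle, and we compute cohomology with the Mayer-Vietoris sequence. If it is a chain with a rational component, necessarily at an end, then $H^1(Z,\sO_Z)=0$. If it is a chain with no rational component, then the rulings define a map from $Z$ to an elliptic curve, and the pull-back of a nontrivial torsion line bundle has no cohomology. If it is a circle, then all restriction maps from $H^j(\sO_{E_i})$ to the cohomology of a double curve are isomorphisms for $j=0,1$. Hence the line bundle obtained by regluing $\sO_Z$ along one double curve by $\zeta\in\bC^*$ has no cohomology, with at most two exceptions for $\zeta$. Each case contradicts the assumption.
\end{proof}

In view of \eqref{prop:rankone}, \emph{we make the assumption of \eqref{prop:fiber} until the end of \S\ref{sec:frob}}.

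Take a polygon for each $E_i\subseteq Z$, with one side for each component of $D_i$ and one vertex for each node. Glue these polygons along the sides that belong to the same double curve. The result is a compact connected surface $\Sigma$. Its boundary circles correspond to the connected components of $\partial$, which are cycles of rational curves, and hence to the connected components of $N$. The dual complex of $Z$ is the nerve of the covering of $\Sigma$ by the polygons. Therefore $H^j(Z,\sO_Z)\simeq H^j(\Sigma,\bC)$. In particular $\Sigma$ is not a disc.

\begin{lem}\label{lem:rho}
Let $\ell$ be an odd prime. There is a nonzero vector bundle $\rho$ on $E$, associated to an \'etale Galois cover of $\ell$-power degree and a representation of its group over $\bZ[\zeta_\ell]$, with the following properties. If $N=\emptyset$, then $\rho=\sO_E$. On each connected component of $N$, the bundle $\rho$ is a direct sum of copies of a line bundle of order exactly $\ell$.
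\end{lem}

\begin{proof}
Assume that $N\neq\emptyset$. A finite cover of $\Sigma$ defines an \'etale cover of $Z$, and this extends to $E$ because $R$ is complete. So it suffices to find a representation of $\pi_1(\Sigma)$, through a finite $\ell$-group, under which every boundary loop acts as a primitive $\ell$-th root of unity. If $\Sigma$ has at least two boundary circles, or is not orientable, then a character will do. Otherwise the only boundary loop is $\prod_{j=1}^g[\alpha_j,\beta_j]$ with $g\geq1$. Let $\alpha_1$ and $\beta_1$ act on $\bZ[\zeta_\ell]^\ell$ by the cyclic permutation and by ${\rm diag}(1,\zeta_\ell,\dots,\zeta_\ell^{\ell-1})$, and let the other generators act trivially.
\end{proof}

\section{Root stacks}\label{sec:root}

\subsection{Basic definitions}\label{ssec:stacks}

For $y\in P$ write the Du Val singularity $(y\in E)$ as $\bA^2/G_y$ with $G_y\subset{\rm SL}_2$. Let $S\to E$ be the Deligne-Mumford stack obtained by replacing these singularities by $[\bA^2/G_y]$, and let $S_i\subseteq S$ correspond to $E_i$. The line bundle $\sO_Y(E_i)|_{E\setminus P}$ and its canonical section extend uniquely to a line bundle $\sO_S(E_i)$ and a section $z_i$.

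Let $p$ be an odd prime with $p\equiv1\bmod|G_y|$ for all $y\in P$. Let $\cS\to S$ be the stack of collections of line bundles with sections $(L_i,v_i)_{i\in I}$ and isomorphisms $(L_i,v_i)^{\otimes p}\simeq(\sO_S(E_i),z_i)$, such that $\prod v_i=0$. For an integral divisor $\Gamma=\sum m_iE_i$ write $\sO(\Gamma/p)=\bigotimes L_i^{m_i}$. Put $\cS_i=(v_i=0)$, and let $\cZ$ be the union of the $\cS_i$ with $E_i\subseteq Z$.

At a point outside $P$ that lies on $c$ components, $\cS$ is \'etale locally
$$\big[(v_1\cdots v_c=0)/\mu_p^c\big]\subset\big[\bA^3/\mu_p^c\big].$$
At $y\in P$ it is $[\bA^2/G_y]\times B\mu_p$. We will use the following standard consequences of this description. They hold in characteristic $p$ as well, since $\mu_p$ is linearly reductive.

The coarse space of $\cS$ is $E$. If $p\mid m_i$, then the push-forward of $\sO(\Gamma/p)|_{\cS_i}$ to $S_i$ is $\sO_{S_i}(\rdown{\Gamma/p})$. Adjoining roots of the boundary does not change the log canonical sheaf, so
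$$\omega_S\simeq\sO_S,\quad \omega_\cS\simeq\sO_\cS,\quad \omega_{\cS_i}\simeq\sO(-(E-E_i)/p)|_{\cS_i},\quad \omega_\cZ\simeq\sO(-N/p)|_\cZ.$$
Serre duality holds for vector bundles on $\cZ$ and its components. Indeed, push-forward to the coarse space takes a vector bundle $\sG$ to a CM sheaf, and takes $\sG^\vee\otimes\omega$ to the $\omega$-dual of that sheaf.

Call $t>0$ a \emph{jump} if $ta_i\in\bZ$ for some $i$. This $i$ is unique, because the $a_i$ are linearly independent, and we put
$$\sL_t=\sO(-\rup{tA}/p)|_{\cS_i}.$$
Write $-A=\sum c_aH_a$ with $c_a>0$ and $H_a$ ample Cartier divisors supported on $E$. Then $-\rup{tA}$ and $\sum\rdown{tc_a}H_a$ differ by one of finitely many divisors. So Serre vanishing holds for the twists by $-\rup{tA}$ with $t\gg0$, and likewise for the twists by $-\rup{tA}/p$.

\begin{defn}\label{def:adm}
A nonzero vector bundle $\sB$ on $\cS$ is \emph{admissible} if
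\begin{enumerate}
\item $H^j(\cS,\sB)=0$ for $j>0$,
\item $H^j(\sB\otimes\sL_t)=H^j(\sB^\vee\otimes\sL_t)=0$ for $j>0$ and every jump $t$,
\item $H^2(\sEnd(\sB)\otimes\sL_t)=0$ for every jump $t$, and
\item for $y\in P$ the fiber $\sB_y$ is the direct sum of copies of the regular representation of $G_y\times\mu_p$ and a representation on which $G_y$ acts trivially.
\end{enumerate}
\end{defn}

\subsection{Extension to the threefold}

Let
$$\cY=\Big[\Spec_Y\bigoplus_{m\in\bZ^I}\sO_Y\big(\rdown{\textstyle\sum m_iE_i/p}\big)\Big/\mathbb G_m^I\Big].$$
This is a Deligne-Mumford stack with coarse space $Y$, on which the divisors $E_i/p$ are Cartier. Away from $P$ it is the stack of $p$-th roots of the $E_i$.

For $y\in P\cap E_i$ let $Y'$ be the index one cover of $E_i$ over the completion of $Y$ at $y$, and let $r$ be its degree. The preimage $E'=(u=0)\subset Y'$ of $E_i$ is Du Val, namely $\widehat\bA^2/G'$ for a subgroup $G'\subseteq G_y$. Hence $Y'$ is a hypersurface $(g_0+ug_1=0)$, where $g_0(x_1,x_2,x_3)$ is an equation of $E'$. The completion of $\cY$ at $y$ is $[Y''/\mu_{rp}]$, where
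$$Y''=(g_0+v^pg_1=0),\qquad v^p=u.$$
Thus $\cY$ is Gorenstein, with $\omega_\cY\simeq\sO_\cY(-\cE)$ for $\cE=E/p$.

There is a natural morphism $\nu\colon\cS\to\cE$, which is an isomorphism away from $P$. The functor $\nu_*$ is exact and takes vector bundles to CM sheaves. On vector bundles it commutes with duals and with $\sEnd$, since all sheaves involved are $S_2$. The sheaf $\nu_*\sB$ need not be locally free along $P$, so we first extend it there.

\begin{lem}\label{lem:local}
Let $\sB$ be admissible and $y\in P$. The completion of $\nu_*\sB^{\oplus2}$ at $y$ is the restriction to $\cE$ of a maximal CM sheaf on $[Y''/\mu_{rp}]$.
\end{lem}

\begin{proof}
The completion of $\sB$ is determined by the representation $\sB_y$. The part on which $G_y$ acts trivially pushes forward to a locally free sheaf, and this extends. A copy of the regular representation pushes forward to $\pi_*Q$, where $\pi\colon E'\to[E'/\mu_{rp}]$ is the atlas and $Q$ is $\sO_{\widehat\bA^2}$ considered as an $\sO_{E'}$-module. So it suffices to extend $Q^{\oplus2}$ to $Y''$, with no equivariance required, and to push the result forward to $[Y''/\mu_{rp}]$.

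We may assume that $E'$ is singular. The indecomposable maximal CM modules on $E'$ are the modules of covariants of the irreducible representations of $G'$; see \cite[Ch.~10]{Yos90}. So $Q=\sO_{E'}\oplus Q_0$, where each non-free indecomposable module occurs in $Q_0$ with multiplicity equal to its rank. Taking syzygies permutes these modules. It also preserves their ranks. Indeed, if $\sM'$ is the syzygy of $\sM$, then both have $\rk\sM+\rk\sM'$ minimal generators, and on a double point a maximal CM module has at most twice as many minimal generators as its rank. Therefore $g_0$ has a matrix factorization $(\alpha,\beta)$ in which both cokernels are $Q_0$. Now
$$\begin{pmatrix}\alpha&-v\\ v^{p-1}g_1&\beta\end{pmatrix}
\begin{pmatrix}\beta&v\\ -v^{p-1}g_1&\alpha\end{pmatrix}=(g_0+v^pg_1)\cdot{\rm id}.$$
The cokernel of the first factor is a maximal CM module on $Y''$, and its restriction to $v=0$ is $Q_0^{\oplus2}$.
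\end{proof}

\begin{thm}\label{thm:extend}
If $\cS$ carries an admissible bundle $\sB$, then $R$ has a small CM module.
\end{thm}

\begin{proof}
Let $t_1<t_2<\cdots$ be the jumps and put $\sI_n=\sO_\cY(-\rup{t_nA}/p)$. Then
$$\sI_1=\sO_\cY(-\cE),\qquad \sI_n/\sI_{n+1}=\nu_*\sL_{t_n},\qquad \sI_n^2\subseteq\sI_{n+1}.$$
Fix the local extensions $\widehat\sF_y$ given by \eqref{lem:local}. Starting from $\sF_1=\nu_*\sB^{\oplus2}$ we construct coherent $\sO_\cY/\sI_n$-modules $\sF_n$ with exact sequences
$$0\to(\sI_n/\sI_{n+1})\otimes\sF_n\to\sF_{n+1}\to\sF_n\to0,$$
where the first map is multiplication, together with compatible isomorphisms between the completion of $\sF_n$ at $y$ and $\widehat\sF_y/\sI_n\widehat\sF_y$ for $y\in P$. Such an $\sF_n$ is locally free away from $P$.

Suppose that $\sF_n$ is given and put $\sG=(\sI_n/\sI_{n+1})\otimes\sF_n$. By \cite[IV.3.1.5]{Ill71} the obstruction to the existence of $\sF_{n+1}$ lies in ${\rm Ext}^2(\sF_n,\sG)$, and the solutions form a torsor under ${\rm Ext}^1(\sF_n,\sG)$, both taken over $\sO_\cY/\sI_n$. The sheaves $\sExt^q(\sF_n,\sG)$ with $q>0$ are supported on $P$, and
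$$H^2(\sHom(\sF_n,\sG))=H^2(\sEnd(\sB^{\oplus2})\otimes\sL_{t_n})=0$$
by (\ref{def:adm}.3). It follows that ${\rm Ext}^2\to H^0(\sExt^2)$ is injective and ${\rm Ext}^1\to H^0(\sExt^1)$ is surjective. The local obstructions vanish because of the $\widehat\sF_y$. So $\sF_{n+1}$ exists, and it can be chosen with the prescribed completions.

Some effective Cartier divisor with support $E$ has globally generated ideal sheaf. So the $\sI_n$ define the adic topology of an ideal of $R$, and the $\sF_n$ come from a coherent sheaf $\sF$ on $\cY$. It is maximal CM at all closed points, hence everywhere. As $\cY$ is Gorenstein, $\sF^\vee$ is maximal CM as well and restricts to $\nu_*(\sB^\vee)^{\oplus2}$ on $\cE$.

By Serre vanishing $\sF\otimes\sI_n$ and $\sF^\vee\otimes\sI_n$ have no higher cohomology for $n\gg0$. Descending induction on $n$, using (\ref{def:adm}.2) and then (\ref{def:adm}.1), gives
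$$H^j(\cY,\sF)=0\quad\text{and}\quad H^j(\cY,\sF^\vee\otimes\omega_\cY)=H^j(\cY,\sF^\vee\otimes\sI_1)=0\qquad\text{for $j>0$.}$$
The push-forward of $\sF$ to $Y$ is CM of full support, and its $\omega_Y$-dual is the push-forward of $\sF^\vee\otimes\omega_\cY$. We conclude by \eqref{lem:duality}.
\end{proof}

\section{Lifting the Frobenius push-forward}\label{sec:frob}

In this section we construct an admissible bundle for a suitable prime $p$.

\subsection{Reduction modulo $p$}

We first make some choices in characteristic zero. Take $h\in\sO_X$ that vanishes at $x$, but not identically on any component of $N$. For each curve $C\subseteq\partial$ let $\ord_C$ be the order of vanishing along $C$ on the component of $N$ containing it. Choose an odd prime $\ell$ that divides none of the positive integers $\ord_Ch$, and take $\rho$ as in \eqref{lem:rho}.

For each $E_i\subseteq Z$ choose finitely many ample divisors that span $N^1(E_i)_\bQ$. The word \emph{semistable} will refer to slope semistability on $E_i\setminus P$ with respect to each of them. For a projective snc pair with pseudo-effective log canonical divisor, every torsion-free quotient of the logarithmic cotangent bundle has pseudo-effective determinant \cite{CP19}. Applied to the minimal resolution of $(E_i,D_i)$, this shows that $\Omega_{E_i}(\log D_i)$, which has trivial determinant, is semistable.

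The algebraic versions of all our data are defined over a smooth finitely generated $\bZ$-algebra $T\subset\bC$. After localizing $T$ we may assume that the following persist in all fibers: the snc and Du Val structure of $E$ and the configuration of its strata; the triviality of $\omega_S$; the ampleness of $-A$; the connectedness of the fibers of $f$; the numbers $\ord_Ch$; and, for $E_i\subseteq Z$, the rationality and Picard number of $E_i$ and the semistability of $\Omega_{E_i}(\log D_i)$.

Choose a closed point of $\Spec T$ of odd characteristic $p$ with $p\equiv1$ modulo $\ell\prod|G_y|$. Put $k=\overline{\mathbb F}_p$ and $W=W(k)$. Lift the closed point to an injection $T\to W$, and extend $T\subset\bC$ to an embedding $W\subset\bC$. Let $R_W$ be the completion of $X_W$ at $x_k$. Then $R_W\to R$ is flat. The stacks $S$ and $\cS$, formed with this $p$, are defined over $R_W$ and flat over $W$. The bundle $\rho$ is defined over $R_W$ as well, by the construction in \eqref{lem:rho}.

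\emph{In the next three subsections everything is over $R_W/(p)$.} Since $\zeta_\ell\in\mathbb F_p$, we have $F^*\rho\simeq\rho$, where $F$ is the absolute Frobenius morphism.

\subsection{The bundle}

The pair $(\sO_S(E_i),z_i)$ is a $p$-th root of its own Frobenius pull-back. So $F\colon S\to S$ factors through a morphism
$$\phi\colon S\to\cS,\qquad \phi^*\sO(\Gamma/p)=\sO_S(\Gamma),\qquad \phi^{-1}(\cS_i)=S_i.$$
In local coordinates $z_1,\dots,z_c,w_{c+1},\dots,w_3$ it is the map $(z,w)\mapsto(z,w^p)$ followed by the quotient by $\mu_p^c$. At $y\in P$ it is the product of the Frobenius morphism of $[\bA^2/G_y]$ and $\Spec k\to B\mu_p$. Hence $\phi$ is finite and flat of degree $p^3$. Put $V=\phi_*\sO_S$.

\begin{prop}\label{prop:V}
The vector bundle $V$ has the following properties.
\begin{enumerate}
\item At a triple point its fiber is the regular representation of $\mu_p^3$. At $y\in P$ its fiber is as in {\rm(\ref{def:adm}.4)}.
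\item $V\simeq V^\vee$, and $V=\sO_\cS\oplus B$ for a vector bundle $B$.
\item Let $E_i\subseteq Z$. Then $\phi^*V$ is trivial on each component of $D_i$. On $E_i\setminus P$ the bundles $\phi^*V$ and $\phi^*\sEnd(V)$ are semistable of degree zero.
\end{enumerate}
\end{prop}

\begin{proof}
The statement at triple points is clear. The fiber at $y\in P$ is the tensor product of the regular representation of $\mu_p$ and $k[w_1,w_2]/(w_1^p,w_2^p)$. An element $1\neq g\in G_y$ has eigenvalues $\zeta^{\pm1}\neq1$, and $1+\zeta+\dots+\zeta^{p-1}=1$ because $\zeta^p=\zeta$. So the Brauer character of the second factor is $1$ at $g$. This factor is therefore the trivial representation plus a multiple of the regular one.

Both $\omega_S$ and $\omega_\cS$ are trivial. By duality for $\phi$ the $V$-module $V^\vee$ is then free, generated by some $\tau\colon V\to\sO_\cS$. At a triple point $\tau$ is a nonzero invariant functional on the regular representation, so it does not vanish on $1$. As $H^0(E,\sO_E)$ is a local ring, $\tau(1)$ is a unit. We take $B=\ker\tau$.

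The algebra $\phi^*V$ is the structure sheaf of $S\times_\cS S$. Away from $P$ it is locally
$$\sO_S[\lambda_1,\dots,\lambda_c,w'_{c+1},\dots,w'_3]\big/\big((\lambda_j-1)^p,\ (w'_j-w_j)^p\big),$$
where $\lambda_jz_j$ and $w'_j$ are the coordinates on the second factor. Filter it by the powers of the augmentation ideal. The graded pieces are the truncated symmetric powers of $\Omega=\Omega_Y(\log E)|_E$, with $\lambda_j-1$ corresponding to $d\log z_j$. They are quotients of tensor powers of $\Omega$, and their determinants are powers of $\det\Omega\simeq\sO$.

By the residue sequence the restriction of $\Omega$ to a component of $D_i$ is an extension of trivial bundles on $\mathbb P^1$. So it is trivial, and the same follows for $\phi^*V$.

The restriction of $\Omega$ to $E_i\setminus P$ is an extension of $\sO$ by $\Omega_i=\Omega_{E_i}(\log D_i)$. We claim that $\Omega_i$ is strongly semistable, that is, all $F^{e*}\Omega_i$ are semistable. This is the argument of \cite{MR83}. If the claim fails, take $e\geq1$ minimal such that $F^{e*}\Omega_i$ has a saturated subsheaf $\sM$ of rank one and positive degree. It does not descend along $F$, so the canonical connection induces a nonzero map $\sM\to\sM^{-1}\otimes\Omega_{E_i}$. Then $\sM^2$ destabilizes $\Omega_i$, a contradiction.

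Tensor products of strongly semistable bundles are strongly semistable \cite{RR84}, \cite[6.1]{Lan04}; we apply this on the minimal resolution, with the pulled back polarizations. Strongly semistable bundles of degree zero are also closed under extensions, duals and quotients of degree zero. The last statement follows.
\end{proof}

Put $\sB=\rho\otimes B$. Since $\rho$ is trivial on each $E_i\subseteq Z$, the bundle $\sB$ satisfies (\ref{def:adm}.4), and (\ref{prop:V}.3) holds with $\sB$ in place of $V$.

\subsection{Vanishing}

\begin{lem}\label{lem:finite}
$H^j(E,\rho)$ is finite-dimensional over $k$ for $j>0$.
\end{lem}

\begin{proof}
The fibers of $f$ away from $x$ have dimension at most one, so only $j=1$ needs proof. Suppose that $\eta\neq x$ is in the support of $H^1(E,\rho)$. Then $\eta$ is the general point of a curve. The reduced fiber $\Gamma$ over $\eta$ is a connected curve, the union of the general fibers of some components of $N$. The field $H^0(\Gamma,\sO_\Gamma)$ is finite over $k((h))$, so it has the form $k((\theta))$.

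The stalk of $H^1(E,\rho)$ at $\eta$ is $H^1(\Gamma,\rho)$, which is dual to $H^0(\Gamma,\rho^\vee\otimes\omega_\Gamma)$. Here $\omega_\Gamma$ is the ideal sheaf of the points where $\Gamma$ meets the other components of $E$. On the connected component of $N$ containing $\Gamma$, the bundle $\rho^\vee$ is a sum of copies of a line bundle $L$ of order $\ell$. So there is a section $0\neq s\in H^0(\Gamma,L)$ that vanishes at those points. But $s^\ell\in k((\theta))$ is nonzero, so there are no such points. As no double curve of $N$ lies in $Z$, the closure $N'$ of $\Gamma$ is a connected component of $N$.

Write $s^\ell$ as $\theta^b$ times a unit of $k[[\theta]]$, and take a curve $C\subseteq\partial\cap N'$. Then $\ell\ord_Cs=b\ord_C\theta$. Since $\ord_C\theta$ divides $\ord_Ch$, it is prime to $\ell$, so $\ell\mid b$. Now $s/\theta^{b/\ell}$ generates $L$ in codimension one on $N'$, hence everywhere as $N'$ is $S_2$. This contradicts the choice of $\rho$.
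\end{proof}

\begin{prop}\label{prop:vanish}
The bundle $\sB$ satisfies the conditions of \eqref{def:adm} in characteristic $p$.
\end{prop}

\begin{proof}
By the projection formula and $F^*\rho\simeq\rho$ there is a $p$-linear isomorphism
$$H^j(E,\rho)\oplus H^j(\cS,\sB)=H^j(\cS,\rho\otimes V)\simeq H^j(E,\rho).$$
The field $k$ is perfect, so \eqref{lem:finite} implies (\ref{def:adm}.1).

Let $t$ be a jump with index $i$, and let $\sigma$ be $\rho$ or $\rho^\vee$. Put
$$H^j_t=H^j\big(S_i,\sigma(-\rup{tA})\big)\simeq H^j(\cS_i,\sigma\otimes V\otimes\sL_t).$$
Then $pt$ is a jump with the same index, and the push-forward of $\sL_{pt}$ to $S_i$ is $\sO_{S_i}(-\rup{tA})$. So $H^j_t=H^j(\cS_i,\sigma\otimes\sL_{pt})$, which is a direct summand of $H^j_{pt}$ by (\ref{prop:V}.2). Iterating and applying Serre vanishing we get $H^j_t=0$ for $j>0$. As $\sB$ and $\sB^\vee$ are summands of $\rho\otimes V$ and $\rho^\vee\otimes V$, this proves (\ref{def:adm}.2).

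If $E_i\subseteq N$, then (\ref{def:adm}.3) holds because the fibers of $E_i$ have dimension at most one. If $E_i\subseteq Z$, then the group in question is dual to $H^0(\sEnd(\sB)\otimes\sL_t^{-1}\otimes\omega_{\cS_i})$. Pull-back by $\phi$ embeds this in
$$H^0\big(S_i,\phi^*\sEnd(\sB)\otimes\sO_{S_i}(\rup{tA}-(E-E_i))\big).$$
The divisor $\rup{tA}-(E-E_i)$ is $tA$ minus an effective divisor that does not contain $E_i$. So it has negative degree on $E_i$, and the group vanishes by semistability. We have already noted (\ref{def:adm}.4).
\end{proof}

\subsection{Endomorphisms}

\begin{prop}\label{prop:end}
If $N\neq\emptyset$, then $H^2(\cS,\sEnd(\sB))=0$. If $N=\emptyset$, then $\sB$ is a direct sum of vector bundles $B_a$ such that ${\rm End}(B_a)=k$ and $\det B_a$ is torsion.
\end{prop}

\begin{proof}
We claim that an endomorphism $\psi$ of $\sB|_\cZ$ that vanishes at one triple point is zero. Let $E_i\subseteq Z$ contain that point, and let $C\subseteq D_i$ be a curve through it. The bundle $\phi^*\sEnd(\sB)$ is trivial on $C$, so $\phi^*\psi$ vanishes along $C$. A semistable bundle of degree zero has no nonzero section vanishing along a curve, so $\phi^*\psi$ vanishes on $S_i$. In particular it vanishes at all triple points of $E_i$. The claim follows since $Z$ is connected and $\phi$ is faithfully flat.

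Let $N\neq\emptyset$. The ideal of $\cZ$ in $\cS$ is supported over $N$, whose fibers have dimension at most one. So $H^2(\cS,\sEnd(\sB))=H^2(\cZ,\sEnd(\sB))$. By duality and the formula for $\omega_\cZ$, this is dual to the space of endomorphisms of $\sB|_\cZ$ that vanish over $\partial$. That space is zero by the claim.

Let $N=\emptyset$, so that $\cS=\cZ$ and $\sB=B$. The fiber of $B$ at a triple point is a sum of \emph{distinct} characters of $\mu_p^3$. By the claim ${\rm End}(B)$ is then a subalgebra of $k^{p^3-1}$, hence a product of copies of $k$. This gives the decomposition. The restriction of $\phi^*B_a$ to $E_i\setminus P$ is a summand of a semistable bundle of degree zero, so it has degree zero for a set of polarizations that spans $N^1(E_i)_\bQ$. Therefore some power of $\det B_a$ descends to a numerically trivial line bundle on the projective scheme $E$. Over $\overline{\mathbb F}_p$ such a line bundle is torsion.
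\end{proof}

\subsection{Return to characteristic zero}

\begin{thm}\label{thm:lift}
For the prime $p$ chosen above, the stack $\cS$ over $R$ carries an admissible bundle.
\end{thm}

\begin{proof}
Let $\cS_W$ be the stack over $R_W$ and $\cS^{(n)}$ its reduction modulo $p^n$. We first lift $\sB$ compatibly from $\cS^{(1)}$ to all $\cS^{(n)}$. At each step the obstruction lies in $H^2(\sEnd(\sB))$. If $N\neq\emptyset$, then this group is zero by \eqref{prop:end}.

Let $N=\emptyset$. We lift each $B_a$ separately. The trace map $H^2(\sEnd(B_a))\to H^2(\sO_{\cS^{(1)}})$ is Serre dual to the inclusion $k\to{\rm End}(B_a)$, so it is an isomorphism. It takes the obstruction to lifting a bundle to the obstruction to lifting its determinant \cite{Muk84,Art89}. So it suffices to show that every lift of $L=\det B_a$ to $\cS^{(n)}$ lifts to $\cS^{(n+1)}$.

Since $p$ is odd, the exponential identifies $\sO_{\cS^{(n-1)}}$ with the multiplicative sheaf $1+p\sO_{\cS^{(n)}}$. By the Mayer-Vietoris sequence $H^j(\sO_{\cS^{(n)}})=H^j(\Sigma,W/p^n)$. Hence the obstruction to lifting $L$ to $\cS^{(n)}$ lies in $H^2(\Sigma,W/p^{n-1})$, and any two lifts differ by an element of $H^1(\Sigma,W/p^{n-1})$. The obstructions are additive in $L$ and compatible as $n$ varies. As $L$ is torsion, they define a torsion element of $H^2(\Sigma,W)$. But $\Sigma$ is a surface, so its integral cohomology has no $p$-torsion. It follows that $L$ lifts to every $\cS^{(n)}$. For the same reason the maps $H^1(\Sigma,W/p^n)\to H^1(\Sigma,W/p^{n-1})$ are surjective, so every lift of $L$ lifts one step further.

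By the existence theorem we obtain a vector bundle $\sB_W$ on $\cS_W$ that lifts $\sB$. Let $\sG$ be a coherent sheaf on $\cS_W$, flat over $W$, with $H^j(\sG/p\sG)=0$. Then multiplication by $p$ is surjective on the finite $R_W$-module $H^j(\sG)$, so this module is zero. Thus all vanishing statements of \eqref{prop:vanish} hold for $\sB_W$, and they persist under the flat base change $R_W\to R$. Finally, $G_y\times\mu_p$ is linearly reductive over $W$, so the multiplicities in the fiber at $y\in P$ do not change. Hence the base change of $\sB_W$ to $R$ is admissible.
\end{proof}

\section{Applications to log canonical threefolds}\label{sec:appl}

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a three-dimensional lc pair over $\bC$ with standard coefficients and $x\in X$ a closed point. Then $\widehat\sO_{X,x}$ has a small CM module.
\end{thm}

\begin{proof}
After shrinking $X$, let $\pi\colon X'\to X$ be the index one cover of $K_X+\Delta$ \cite[\S2.3]{Kol13}. It has ramification index $m$ over a component with coefficient $1-1/m$ and is unramified over all other divisors. So $\pi^*(K_X+\Delta)=K_{X'}+D'\sim0$ with $D'$ reduced, and $(X',D')$ is lc by \cite[5.20]{KM98}. Let $x'$ be a point over $x$. The ring $\widehat\sO_{X',x'}$ is finite over $\widehat\sO_{X,x}$, so it is enough to find a small CM module over it.

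If $x'$ is not a non-klt center of $(X',D')$, then $\sO_{X'}(-D')$ has depth $3$ at $x'$ by \cite[Theorem~1.5]{Kov11} or \cite{Kol11a}. Otherwise we are in the situation of \eqref{setup}. If the closed fiber $Z$ of the model \eqref{prop:model} carries a torsion line bundle with vanishing $H^1$, then \eqref{prop:rankone} applies. If it does not, then \eqref{thm:lift} provides an admissible bundle, and \eqref{thm:extend} provides the module.
\end{proof}

\begin{cor}\label{cor:slc}
Let $(X,\Delta)$ be a three-dimensional semi-log canonical pair over $\bC$ with standard coefficients, for instance a stable threefold, and let $x\in X$ be a closed point. Then $\widehat\sO_{X,x}$ has a small CM module of full support.
\end{cor}

\begin{proof}
The normalization of $X$, together with the conductor and the strict transform of $\Delta$, is an lc pair with standard coefficients. Apply \eqref{thm:main} at each point over $x$ and take the direct sum of the resulting modules.
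\end{proof}

\begin{rem}
If $K_X$ is $\bQ$-Cartier, then \eqref{thm:main} holds for an arbitrary boundary, since in that case $(X,0)$ is lc as well.
\end{rem}

\end{document}
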